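# A short proof of the characterization of super-strong Wilf equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadjiloucas, Michos and Savvidou proved that two permutations are super-strongly Wilf equivalent in the generalized factor order if and only if they have the same sequence of consecutive differences. We give a self-contained proof of about one page, using only inclusion–exclusion. The same proof classifies all words over the positive integers: two words are equivalent exactly when, for every $i$, the positions of their letters $\ge i$ agree up to translation.

## 1. Introduction

A *word* is a nonempty finite sequence $w=w_0w_1\cdots w_{N-1}$ of positive integers. Its length is $|w|=N$, and $\|w\|$ is the sum of its letters. We number positions from $0$, which does not affect any statement below. The *embedding set* of a word $u$ in $w$ is
$$\mathrm{Em}(u,w)=\{e:\ 0\le e\le |w|-|u|,\ \ w_{p+e}\ge u_p \text{ for all } 0\le p<|u|\}.$$
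Two words $u,v$ are *super-strongly Wilf equivalent*, written $u\sim_{ss}v$, if there is a bijection $f$ on the set of all words that preserves length and sum and satisfies
$$\mathrm{Em}(u,w)=\mathrm{Em}(v,f(w))\quad\text{for every } w.$$
The notion is due to Kitaev, Liese, Remmel and Sagan [3], and the name to Pantone and Vatter [6].

The *levels* of $u$ are the sets
$$L_i(u)=\{p:\ u_p\ge i\},\qquad i\ge1.$$
Let $\Delta_i(u)$ be the vector of differences between consecutive elements of $L_i(u)$, taken in increasing order. For a permutation, this is the vector denoted $\Delta_i(u^{-1})$ in [2]. The main theorem of that paper is the following.

**Theorem 1** (Hadjiloucas, Michos and Savvidou [2, Theorem 15]). *Let $u,v$ be permutations of $\{1,\dots,n\}$. Then $u\sim_{ss}v$ if and only if $\Delta_i(u)=\Delta_i(v)$ for $2\le i\le n-1$.*

We prove it in a more general form.

**Theorem 2.** *Let $u,v$ be any words. Then $u\sim_{ss}v$ if and only if $L_i(v)$ is a translate of $L_i(u)$ for every $i\ge1$.*

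Theorem 1 is a special case. Two nonempty finite sets of integers are translates exactly when they have the same consecutive differences. For permutations of $\{1,\dots,n\}$, the conditions with $i=1$ and $i\ge n$ hold automatically.

### Previous work

The proof in [2] first establishes a Minimal Cluster Rearrangement Theorem. This depends on the main theorem of Pantone and Vatter [6], which is proved by the cluster method. The proof in [2] then derives an intersection rule, introduces an auxiliary relation called cross equivalence, and proves three technical lemmas on difference vectors. It ends with a case analysis for each implication.

Fidler, Glasscock, Miceli, Pantone and Xu [1] studied *rigid shifts*, which translate all levels above some height by a common amount. They showed that rigid shifts preserve the sums of minimal clusters. Michos and Savvidou [5], taking Theorem 1 as their starting point, enumerated the classes and showed that two permutations are equivalent exactly when they are connected by rigid shifts. These ideas give another route to the "if" half of Theorem 1. I know of no earlier proof of the "only if" half other than that in [2], and of no earlier statement of Theorem 2.

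### What is new

We express the sum of a minimal cluster in terms of sumsets of levels. This makes the "if" half immediate. For the "only if" half, an alternating sum of these quantities counts the translates of a given set that fit inside the levels, and this count detects the first level at which two words differ in shape.

The proof uses no result from the papers above. It needs neither the Pantone–Vatter theorem nor cross equivalence, and it has no case analysis. Step 1 below does reuse two known ideas, both argued here in full: the smallest word with prescribed embeddings [3, Section 5], and inclusion–exclusion over embedding sets [2, Section 3].

Section 2 contains the entire proof. Section 3 gives two supplements that the proof does not need.

## 2. Proof of Theorem 2

Any chain of sets $\{0,\dots,N-1\}=A_1\supseteq A_2\supseteq\cdots$ that is eventually empty is the chain of levels of exactly one word. That word has length $N$ and sum $\sum_i|A_i|$.

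Either condition in Theorem 2 forces $|u|=|v|$. Indeed, $|u|$ equals $|L_1(u)|$, and it is also the least length of a word $w$ with $\mathrm{Em}(u,w)\neq\emptyset$. So assume $|u|=|v|=n$.

For finite sets $A,E\subset\mathbb Z$, write $A\pm E=\{a\pm e: a\in A,\ e\in E\}$, and define
$$h_u(E)=\sum_{i\ge2}|L_i(u)+E|.$$

### Step 1: $u\sim_{ss}v$ if and only if $h_u=h_v$

Fix $N\ge n$. For $E\subseteq\{0,\dots,N-n\}$, put
$$P_u(E)=\sum_{\substack{|w|=N\\ \mathrm{Em}(u,w)=E}}x^{\|w\|},\qquad Q_u(E)=\sum_{\substack{|w|=N\\ \mathrm{Em}(u,w)\supseteq E}}x^{\|w\|}.$$
There are finitely many words of each length and sum, and words shorter than $n$ have no embeddings. Hence $u\sim_{ss}v$ if and only if $P_u=P_v$ for every $N\ge n$. This is equivalent to $Q_u=Q_v$ for every $N\ge n$, because
$$Q_u(E)=\sum_{S\supseteq E}P_u(S)\qquad\text{and}\qquad P_u(E)=\sum_{S\supseteq E}(-1)^{|S\setminus E|}Q_u(S),$$
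where $S$ ranges over subsets of $\{0,\dots,N-n\}$.

A word $w$ of length $N$ satisfies $\mathrm{Em}(u,w)\supseteq E$ exactly when $L_i(w)\supseteq L_i(u)+E$ for all $i\ge2$. This says that $w\ge m$ letter by letter, where $m$ is the word of length $N$ with $L_i(m)=L_i(u)+E$ for $i\ge 2$. Since $\|m\|=N+h_u(E)$, we get
$$Q_u(E)=\frac{x^{N+h_u(E)}}{(1-x)^N}.$$
So $u\sim_{ss}v$ if and only if $h_u(E)=h_v(E)$ for all finite sets $E$ of nonnegative integers. Translating $E$ changes neither side, so we may equally allow all finite $E\subset\mathbb Z$.

### Step 2: if corresponding levels are translates, then $h_u=h_v$

Translating $A$ does not change $|A+E|$, so the sums $h_u(E)$ and $h_v(E)$ agree term by term.

### Step 3: if $h_u=h_v$, then corresponding levels are translates

For finite sets $F,A\subset\mathbb Z$ with $F\ne\emptyset$, let $c(F,A)$ be the number of integers $t$ with $F+t\subseteq A$. Inclusion–exclusion gives
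$$c(F,A)=\Bigl|\bigcap_{p\in F}(A-p)\Bigr|=\sum_{E\subseteq F}(-1)^{|E|+1}\,|A-E|.\tag{1}$$
(To check this, note that an integer $t$ lies in $A-E$ unless $E$ is a subset of $Z=\{p\in F: p+t\notin A\}$. The signs sum to zero over all $E\subseteq F$, so $t$ contributes $\sum_{E\subseteq Z}(-1)^{|E|}$ to the right side. This is $1$ if $Z=\emptyset$ and $0$ otherwise.)

Summing (1) over $A=L_i(u)$ for $i\ge2$ gives $\sum_{E\subseteq F}(-1)^{|E|+1}h_u(-E)$, and likewise for $v$. Since $h_u=h_v$, it follows that
$$\sum_{i\ge2}c(F,L_i(u))=\sum_{i\ge2}c(F,L_i(v))\qquad\text{for every finite } F\neq\emptyset.\tag{2}$$

Suppose some $L_k(v)$ is not a translate of $L_k(u)$, and take the least such $k$. Then $k\ge 2$. By symmetry, assume $|L_k(u)|\ge|L_k(v)|$. Put $F=L_k(u)$, which is nonempty because the two levels are not both empty.

The terms of (2) with $i<k$ agree, by the choice of $k$. On the left, the term $i=k$ equals $1$. On the right, every term with $i\ge k$ is $0$: a translate of $F$ inside $L_i(v)\subseteq L_k(v)$ would, by its size, be all of $L_k(v)$. So the left side of (2) exceeds the right side, a contradiction.

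This proves Theorem 2, and with it Theorem 1. ∎

## 3. Two supplements

### The size of a class

The other principal result of [2] is that every class of permutations has size a power of $2$. Michos and Savvidou [5] gave a short derivation of this from Theorem 1. A similar count works for all words.

**Corollary 3.** *If the largest letter of $u$ is $M$, then the number of words equivalent to $u$ is*
$$\prod_{i=1}^{M-1}c\bigl(L_{i+1}(u),L_i(u)\bigr).$$
*If $u$ is a permutation, then all these words are permutations, and their number is a power of $2$.*

*Proof.* By Theorem 2, an equivalent word $v$ is obtained by setting $L_1(v)=L_1(u)$ and choosing, for $i=1,\dots,M-1$ in turn, a translate $L_{i+1}(v)$ of $L_{i+1}(u)$ inside $L_i(v)$. Since $L_i(v)$ is a translate of $L_i(u)$, there are $c(L_{i+1}(u),L_i(u))$ choices at step $i$. Corresponding levels have equal sizes, so $v$ is a rearrangement of $u$.

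If $u$ is a permutation, a translate of $L_{i+1}(u)$ inside $L_i(u)$ omits only one point. It therefore has the same minimum or the same maximum as $L_i(u)$. Either condition determines the translate, so each factor is $1$ or $2$. ∎

### An explicit bijection

Step 1 obtains $f$ by counting. One can also write down such a bijection, which gives an independent proof of the "if" half of Theorem 2. The construction uses the rigid shifts of [1]. The idea of moving letters along arithmetic progressions appears, for a special family of ordinary Wilf equivalences, in [3, Theorem 4.3].

**Proposition 4.** *Suppose $L_i(v)$ is a translate of $L_i(u)$ for every $i$. Then there is a bijection $f$ on words such that, for every $w$, the word $f(w)$ is a rearrangement of $w$ and $\mathrm{Em}(u,w)=\mathrm{Em}(v,f(w))$.*

*Proof.* Assume $u\ne v$, and let $k+1\ge2$ be the first index at which their levels are unequal. Then $L_{k+1}(u)+d=L_{k+1}(v)\subseteq L_k(u)$ for some $d\ne0$. Hence
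$$L_1(u)\supseteq\cdots\supseteq L_k(u)\supseteq L_{k+1}(u)+d\supseteq L_{k+2}(u)+d\supseteq\cdots$$
is the chain of levels of a word $u'$, whose first $k+1$ levels equal those of $v$. Finitely many such shifts lead from $u$ to $v$. By composing bijections, it suffices to treat the case $v=u'$.

Given $w$, partition $L_k(w)$ into maximal progressions $q,\ q+d,\ \dots,\ q+rd$. In each progression, move every letter of $w$ to the next position of the progression, and move the last letter to position $q$. Call the result $f(w)$. Only letters $\ge k$ are permuted, so $w$ and $f(w)$ have the same first $k$ levels. In particular, the progressions can be recovered from $f(w)$, and rotating them backwards inverts $f$.

Fix $e$ with $0\le e\le|w|-|u|$. We must show that the two systems of conditions
$$L_i(u)+e\subseteq L_i(w)\quad(i\ge1)\qquad\text{and}\qquad L_i(v)+e\subseteq L_i(f(w))\quad(i\ge1)$$
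are equivalent. For $i\le k$ the conditions are identical, so assume that these hold.

If $p\in L_{k+1}(u)$, then $p$ and $p+d$ both lie in $L_k(u)$. So $p+e$ and $p+d+e$ both lie in $L_k(w)$, and therefore $f(w)_{p+d+e}=w_{p+e}$. For $i>k$ we have $L_i(u)\subseteq L_{k+1}(u)$ and $L_i(v)=L_i(u)+d$, so the conditions for $i>k$ are equivalent as well. ∎

For example, take $u=213$ and $v=312$, so that $k=2$ and $d=-2$. Then $f(223451)=345221$, and both embedding sets are $\{0,1,2\}$.

Langley, Liese and Remmel [4] conjectured that every Wilf equivalence is witnessed by a bijection that only rearranges letters. Theorem 2 and Proposition 4 confirm this for all super-strongly Wilf equivalent pairs. They also extend the rigid-shift characterization of [5] from permutations to all words.
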